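# Exceptional points and infinitely many restorations of $\mathcal{PT}$ symmetry in a square well with a delta-function barrier

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze a finite square well placed between a semi-infinite source and a semi-infinite sink, with a delta barrier of strength $\Lambda$ at its center. We classify its real eigenvalues for all values of the well parameters. Each pair of levels has exactly one real exceptional point, always of second order, and the levels obey a sharp closed-form bound. We then prove that the symmetry breaking is transient at weak coupling. Each highly excited complex pair is absorbed by the continuum after a short interval of couplings, so $\mathcal{PT}$ symmetry is broken and restored infinitely many times as $\Lambda\to0$. The laws governing these intervals hold for wells with any absolutely continuous $\mathcal{PT}$-symmetric bottom and sharp edges. We also fix the sign in the generalized unitary relation and compute the transport efficiency in the broken phase.

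## I. Introduction

A $\mathcal{PT}$-symmetric Hamiltonian can have real eigenvalues without being Hermitian [1]. The usual way in which it loses them is through an exceptional point, where two levels merge and become a complex conjugate pair. Square wells have long served as solvable examples of this transition [2].

The finite well with constant gain on one side and constant loss on the other is an unusual member of this family. Henry and Krejčiřík proved that it has infinitely many real eigenvalues [3, Prop. 7.2]. Lévai and Kovács studied its bound and scattering states and reported no symmetry breaking at any gain [4]. The zero-width case with a point interaction is treated in [5,6].

Torres Arvizu, Ortega and Larralde [7] added a central delta barrier and found that neighboring levels merge as its strength $\Lambda$ grows. A leading-order expansion at large wavenumber gave them the envelope $k\approx|w|/\Lambda$, where $w$ is the exterior value of the potential. They also showed that transport is efficient in the symmetric phase. This leaves open how many exceptional points there are, what their order is, which complex roots are bound states, and which values of $\Lambda$ belong to the broken phase.

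Two effects known from other systems are relevant here. Complex eigenvalues can leave or enter a continuum, as found numerically for a waveguide [8] and studied for localized gain and loss in [9,10]. A broken symmetry can also be restored when a parameter is increased [11,12].

In this work we replace the estimate of [7] by an exact description of the real spectrum, valid at all energies (Result 2). We next follow the high complex pairs. The $j$th pair is bound only in a window of couplings of length $\sim j^{-3}$, located at $\Lambda\sim j^{-1}$ (Result 3). This determines the whole phase diagram at weak coupling, which consists of infinitely many alternating phases (Result 4). To our knowledge these results are new.

Section II introduces the model and treats its bound and scattering states. Section III deals with transport, and Sec. IV summarizes. The high-energy estimate is proved in the Appendix.

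## II. The model and its solutions

We set $\hbar=2m=1$ and consider

$$
H=-\frac{d^2}{dx^2}+V(x)+\Lambda\delta(x),\qquad
V(x)=\begin{cases} w,& x<-b,\\ U(x),&|x|<b,\\ w^*,&x>b.\end{cases}\tag{1}
$$

Here $w=v_0+iv_I$ with $v_0$ real and $v_I>0$. We write $W=|w|$ and take $\Lambda\ge0$ throughout. The delta term means that $\psi$ is continuous and $\psi'(0^+)-\psi'(0^-)=\Lambda\psi(0)$.

The square well of [7] is $U=0$. In Secs. II A 3 and II A 4 we allow any absolutely continuous complex $U$ such that

$$U(-x)=U(x)^*,\qquad h:=w-U(-b)\neq0 .$$

The continuum consists of the rays $w+[0,\infty)$ and $w^*+[0,\infty)$. As in [4,7], the phase refers to the bound states: it is *unbroken* when every eigenvalue is real.

For $E$ off the rays, let $\alpha=\sqrt{w-E}$ and $\tilde\alpha=\sqrt{w^*-E}$ have positive real parts. Let $\psi_L$ and $\psi_R$ be the solutions equal to $e^{\alpha(x+b)}$ for $x\le-b$ and to $e^{-\tilde\alpha(x-b)}$ for $x\ge b$, respectively. With $[f,g]=f'g-fg'$, define

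$$
D(E,\Lambda)=[\psi_L,\psi_R]=\psi_L(0)\psi_R(0)\,\big(\Lambda-M(E)\big),\qquad
M=\frac{\psi_R'(0^+)}{\psi_R(0)}-\frac{\psi_L'(0^-)}{\psi_L(0)} .\tag{2}
$$

The function $M$ does not depend on $\Lambda$. We use the following elementary facts.

- The eigenvalues are the zeros of $D$ off the rays. No point of a ray is an eigenvalue, because no nonzero solution decays on the corresponding side.
- The Green function is $\psi_L(x_<)\psi_R(x_>)/D$, so the order of a zero is the length of its Jordan chain. A double zero is a second-order exceptional point.
- Since $D(E^*,\Lambda)=D(E,\Lambda)^*$, the zeros are symmetric about the real axis.
- $D$ is entire in $E$ and polynomial in $\alpha,\tilde\alpha$. It therefore continues analytically through both edges of each ray, with $\alpha$ or $\tilde\alpha$ as the local variable at a tip. A zero on an edge is a *spectral singularity*. We denote by $\Omega$ the cut plane with its edges attached.
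- All zeros in $\Omega$ lie in the half-strip $\Pi=\{\operatorname{Re}E\ge\inf\operatorname{Re}V,\ |\operatorname{Im}E|\le\sup|\operatorname{Im}V|\}$. For eigenvalues this follows from $E=\langle\psi,H\psi\rangle$, and the rays lie in $\Pi$.

For the square well, with $E=k^2$,

$$
\begin{aligned}
2ik\,D(E,0)&=e^{2ikb}(\alpha+ik)(\tilde\alpha+ik)-e^{-2ikb}(\alpha-ik)(\tilde\alpha-ik),\\
2ik\,\psi_L(0)&=e^{ikb}(\alpha+ik)-e^{-ikb}(\alpha-ik).
\end{aligned}\tag{3}
$$

The equation $2k^2D(E,\Lambda)=0$ is the secular equation of [7].

### A. Discrete spectrum and bound states

#### 1. The square well without the barrier

The reality of the spectrum at $\Lambda=0$ is the finding of [4]. We give a short proof, because we also need to exclude multiple zeros and spectral singularities.

Suppose that $D(E,0)=0$ with $\operatorname{Im}E>0$, and take $k$ in the open first quadrant. Put

$$A=\frac{|\alpha+ik|}{|\alpha-ik|},\qquad \tilde A=\frac{|\tilde\alpha+ik|}{|\tilde\alpha-ik|}.$$

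Equation (3) gives $A\tilde A=e^{4b\operatorname{Im}k}>1$. On the other hand, $(\alpha+ik)(\alpha-ik)=w$, so the parallelogram law gives

$$A+\frac1A=\frac{2(|E|+|w-E|)}{W}<\frac{2(|E|+|w^*-E|)}{W}=\tilde A+\frac1{\tilde A}.$$

Both $k$ and $\tilde\alpha^*$ lie in the open first quadrant. Hence $|\tilde\alpha+ik|^2-|\tilde\alpha-ik|^2=-4\operatorname{Im}(k\tilde\alpha^*)<0$, that is, $\tilde A<1$. The last display then forces $A<1/\tilde A$, a contradiction. The sign of $\alpha$ was not used, so the argument also covers both edges of the ray.

Now let $E$ be real. Then $\tilde\alpha=\alpha^*$ and $\psi_R(x)=\psi_L(-x)^*$. Write $\alpha=\alpha_R+i\alpha_I$ and $\rho=|\alpha|^2=|w-E|$, and let a dot denote $d/dE$. We have

$$
\alpha_{I,R}^2=\frac{\rho\pm(E-v_0)}2,\qquad
|\dot\rho|<1,\qquad
\frac{d\alpha_I^2}{dE}=\frac{\alpha_I^2}{\rho},\qquad
\frac{d\alpha_R^2}{dE}=-\frac{\alpha_R^2}{\rho}.\tag{4}
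$$

For $E=-q^2\le0$,

$$D(E,\Lambda)=2\alpha_R\cosh 2qb+(\rho+q^2)\frac{\sinh 2qb}{q}+\Lambda|\psi_L(0)|^2>0,$$

so there is no eigenvalue in this range.

For $k>0$, the number $(\alpha+ik)(\alpha^*+ik)=\rho-E+2ik\alpha_R$ has modulus $W$. Write it as $We^{2ip}$ with $0<2p<\pi$. Since $d\ln(\alpha+ik)/dk=i/\alpha$, the phase

$$
S(k)=2kb+2p(k)\qquad\text{satisfies}\qquad \frac{dS}{dk}=2\Big(b+\frac{\alpha_R}{\rho}\Big)>0,\quad S(0^+)=0 .\tag{5}
$$

Put $P=E+\rho$ and $Q=P-W\cos S$. By (4), $P^2-W^2=4E\alpha_I^2$, so $Q>0$. Equation (3) becomes

$$
D(E,0)=\frac{W\sin S}{k},\qquad |\psi_L(0)|^2=\frac{Q}{2E},\qquad M=-\frac{2kW\sin S}{Q}.\tag{6}
$$

**Result 1.** *For the square well, the zeros of $D(\cdot,0)$ in $\Omega$ are exactly the simple real eigenvalues $E_n=k_n^2$ defined by $S(k_n)=n\pi$, $n\ge1$.*

#### 2. Exceptional points of the square well

For $\Lambda>0$, the real eigenvalues are the solutions of $M(E)=\Lambda$. By (6), $M$ is positive exactly on the intervals $I_j=(E_{2j-1},E_{2j})$, $j\ge1$. Introduce

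$$\sigma=\frac{W-P\cos S}{Q},\qquad Y=E-W\sigma .$$

The identity $(P^2-W^2)\sin^2S+(W-P\cos S)^2=Q^2$ reads

$$
\frac{M^2\alpha_I^2}{W^2}+\sigma^2=1 .\tag{7}
$$

Every real eigenvalue therefore obeys $\alpha_I(E)\le W/\Lambda$. The function $\alpha_I$ is increasing, $2\alpha_R\alpha_I=v_I$, and $E=v_0+\alpha_I^2-\alpha_R^2$. The bound is thus equivalent to

$$
E\le E_*(\Lambda):=\frac{W^2}{\Lambda^2}+v_0-\frac{v_I^2\Lambda^2}{4W^2}.\tag{8}
$$

Across $I_j$, $\sigma$ passes from $1$ to $-1$. Where it vanishes, $M=W/\alpha_I$, and (8) is an equality for $\Lambda=M$.

We now show that $M$ has only one critical point in $I_j$. We have

$$\dot P=\frac{2\alpha_I^2}{\rho},\qquad \dot S=\frac{b+\alpha_R/\rho}{k},\qquad Q\,(Y+\rho)=P^2-W^2=4E\alpha_I^2 .$$

In particular $Y+\rho>0$. Logarithmic differentiation of (6) gives

$$\frac{\dot M}{M}=\frac1{2E}-\frac{\dot P}{Q}-\frac{\sigma\dot S}{\sin S}=-\frac{Y}{2E\rho}-\frac{\sigma\dot S}{\sin S},$$

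and hence

$$
2E\dot M=\frac{W\sigma(Y+\rho)}{\alpha_I^2}\Big(b+\frac{\alpha_R}{\rho}\Big)-\frac{MY}{\rho}.\tag{9}
$$

Consider a critical point in $I_j$. If $\sigma\le0$ there, then $Y>0$ and the right side of (9) is negative, which is impossible. So $\sigma>0$, and (9) then gives $Y>0$. Near this point,

$$
2E\dot M=\frac{W\sigma(Y+\rho)}{\alpha_I^2}\,(b-\Phi),\qquad
\Phi=\frac{\alpha_I^2}{\rho}\left[\frac{M}{W\sigma}\,\frac{Y}{Y+\rho}-\frac{\alpha_R}{\alpha_I^2}\right].\tag{10}
$$

At the critical point $\Phi=b$, so the bracket is positive. We evaluate there the derivative of each ingredient of $\Phi$.

1. By (4), $\alpha_I^2/\rho=(1+\alpha_R^2/\alpha_I^2)^{-1}$ has positive derivative, and so does $-\alpha_R/\alpha_I^2$.
2. Differentiating (7) with $\dot M=0$ gives
$$\dot\sigma=-\frac{1-\sigma^2}{2\sigma\rho}\le-\frac{1-\sigma}{\rho}<0 .$$
Hence $M/(W\sigma)$ has positive derivative.
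3. Using $Y>0$, $|\dot\rho|<1$ and the triangle inequality,
$$\rho\dot Y-Y\dot\rho\ \ge\ \rho+W(1-\sigma)-Y=|w-E|+|w|-E>0 .$$
Hence $Y/(Y+\rho)$ has positive derivative.

It follows that $\dot\Phi>0$, and (10) gives $\ddot M<0$. Every critical point in $I_j$ is thus a nondegenerate maximum. Since $M$ vanishes at both ends of $I_j$, there is exactly one.

Let $\Lambda_j$ be the maximum value. On $I_j$ we have $M\le W/\alpha_I$, with equality at an interior point. Therefore

$$
\frac{W}{\alpha_I(E_{2j})}<\Lambda_j<\frac{W}{\alpha_I(E_{2j-1})}.\tag{11}
$$

These bounds also count the levels. Suppose $E_*>0$ and put $s=S(\sqrt{E_*})$. By (11), $\Lambda<\Lambda_j$ if $2j\pi\le s$, and $\Lambda>\Lambda_j$ if $(2j-1)\pi\ge s$. The number $n(\Lambda)$ of real eigenvalues, with multiplicity, thus lies strictly between $s/\pi-2$ and $s/\pi+1$. Since $0<s-2b\sqrt{E_*}<\pi$,

$$
\Big|\,n(\Lambda)-\frac{2b}{\pi}\sqrt{E_*(\Lambda)}\,\Big|<2 .\tag{12}
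$$

**Result 2.** *For the square well with any $v_0$, $v_I>0$ and $b>0$, there are couplings $\Lambda_1>\Lambda_2>\cdots\to0$ satisfying (11) with the following property. For $\Lambda>0$, the interval $I_j$ contains*

- *two simple eigenvalues if $\Lambda<\Lambda_j$;*
- *one second-order exceptional point if $\Lambda=\Lambda_j$;*
- *no eigenvalue if $\Lambda>\Lambda_j$.*

*There are no other real eigenvalues. All of them obey (8), and the bound is attained in every $I_j$ for a suitable $\Lambda$. Their number obeys (12) when $E_*>0$, and is zero otherwise.*

The envelope of [7] is the first term of (8). When $v_0>0$, the real branches in all sufficiently high $I_j$ rise slightly above that envelope.

#### 3. Complex eigenvalues at high energy

We now allow a general $U$ and write $h=|h|e^{i\vartheta}$. For large $K$, the points of $\Pi$ with $\operatorname{Re}k\ge K$ lie in $\Sigma=\{\operatorname{Re}k\ge K,\ |\operatorname{Im}k|\le1\}$. On $\Sigma$ we set, with principal roots,

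$$
\alpha=ik\sqrt{1-w/k^2},\qquad\tilde\alpha=-ik\sqrt{1-w^*/k^2}.\tag{13}
$$

Both have positive real part exactly when $|\operatorname{Im}E|<v_I$. Thus (13) continues $M$ from the strip between the rays through their inner edges.

The Appendix proves two facts for $K$ large. First, in this region $D$ has no zeros outside that strip or on the outer edges, for any real $\Lambda$. Second, with the choice (13), $\psi_L(0)\psi_R(0)\ne0$, $M$ is analytic, and

$$
kM=|h|\sin(2kb-\vartheta)+o(1)\qquad(\operatorname{Re}k\to\infty),\tag{14}
$$

uniformly in $\Sigma$.

The high eigenvalues are therefore the roots of $M=\Lambda$ with $|\operatorname{Im}E|<v_I$. Roots with $|\operatorname{Im}E|=v_I$ are spectral singularities, and the remaining roots are not normalizable. Because $M\to0$, the zeros of $D$ are confined to a compact part of $\Omega$ when $\Lambda>0$. By analyticity they are finite in number.

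To locate them, define

$$\kappa_j=\frac{\vartheta+(2j-\tfrac32)\pi}{2b},\qquad z=k-\kappa_j,\qquad g_j(z)=\frac{\kappa_jM}{|h|},$$

and call $|\operatorname{Re}z|\le\pi/(2b)$ the $j$th *cell*. By (14), $g_j\to\cos2bz$ uniformly for $|\operatorname{Re}z|\le\pi/b$, $|\operatorname{Im}z|\le1$. Each $g_j$ is real for real $z$.

A root in the cell with $|\operatorname{Im}E|\le v_I$ has $\operatorname{Im}z=O(1/\kappa_j)$. It also has $|\operatorname{Re}z|<\pi/(3b)$, because for such small $\operatorname{Im}z$ we have $\operatorname{Re}g_j<0$ in the rest of the cell.

On the rectangle $|\operatorname{Re}z|\le2\pi/(5b)$, $|\operatorname{Im}z|\le\frac12$, Hurwitz's theorem gives $g_j$ a single critical point $z_j\to0$. It is real by symmetry. The quotient

$$\frac{g_j(z_j)-g_j(z)}{2b^2(z-z_j)^2}$$

converges uniformly to $(\sin bz/bz)^2$, which has no zeros on the rectangle. Taking its square root, we obtain

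$$g_j(z)=g_j(z_j)-2b^2\zeta_j(z)^2,\qquad \zeta_j(z)\to\frac{\sin bz}{b},$$

with $\zeta_j$ analytic and real on the real axis. The limit is injective for $|\operatorname{Re}z|<\pi/(2b)$. Hence, for large $j$, $\zeta_j$ is injective on $|\operatorname{Re}z|\le\pi/(3b)$, $|\operatorname{Im}z|\le\frac14$.

With $\Lambda_j=|h|g_j(z_j)/\kappa_j$, the equation $M=\Lambda$ takes the exact form

$$
\Lambda-\Lambda_j=-\frac{2b^2|h|}{\kappa_j}\,\zeta_j(z)^2 .\tag{15}
$$

For $0\le\Lambda<\Lambda_j$ there are at most two roots. Both occur on the real axis, since $g_j(\pm\pi/3b)<0$. For $\Lambda=\Lambda_j$ they merge into a double root.

For $\Lambda>\Lambda_j$ we need $\zeta_j=\pm it$ with $t>0$. The function $\zeta_j$ is real on the real axis and has uniformly bounded derivative. A root with $|\operatorname{Im}E|\le v_I$ therefore has $t\le C/\kappa_j$, with a constant $C\ge v_I$ independent of $j$. On this range put

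$$z(t)=\zeta_j^{-1}(it),\qquad\gamma(t)=\operatorname{Im}\big(\kappa_j+z(t)\big)^2 .$$

Then $\gamma(0)=0$ and, uniformly in $t$,

$$\gamma'(t)=2\operatorname{Re}\big[(\kappa_j+z)\,(\zeta_j^{-1})'(it)\big]=2\kappa_j\,(1+o(1)).$$

So $\gamma$ increases strictly and crosses $v_I$ exactly once, at $t_j=(1+o(1))\,v_I/(2\kappa_j)$. Let $\Lambda_j^s=\Lambda_j+2b^2|h|t_j^2/\kappa_j$ be the corresponding coupling in (15). We have proved the following.

**Result 3.** *Let $U$ be as in (1), with $h\ne0$. For every $\Lambda>0$ there are only finitely many eigenvalues. There is a $j_0$ such that, for $j\ge j_0$ and $\Lambda\ge0$, the $j$th cell contains exactly*

- *two simple real eigenvalues if $\Lambda<\Lambda_j$;*
- *a second-order exceptional point if $\Lambda=\Lambda_j$;*
- *one pair of simple non-real eigenvalues if $\Lambda_j<\Lambda<\Lambda_j^s$;*
- *a pair of spectral singularities and no eigenvalue if $\Lambda=\Lambda_j^s$;*
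- *no zero of $D$ if $\Lambda>\Lambda_j^s$.*

*As $j\to\infty$,*

$$
\Lambda_j\sim\frac{|h|}{\kappa_j},\qquad\Lambda_j^s-\Lambda_j\sim\frac{|h|\,b^2v_I^2}{2\kappa_j^3}.\tag{16}
$$

*Inside the window, $|\operatorname{Im}E|$ increases strictly from $0$ to $v_I$, and uniformly*

$$
|\operatorname{Im}E|=(1+o(1))\,v_I\sqrt{\frac{\Lambda-\Lambda_j}{\Lambda_j^s-\Lambda_j}} .\tag{17}
$$

For the square well we take $\vartheta=\arg w\in(0,\pi)$. Then $2p\to\pi-\vartheta$, so $S(\kappa_j)=(2j-\frac12)\pi+o(1)$, and these $\Lambda_j$ are those of Result 2.

The bottom of the well enters (16) only through the jump $h$. By (17), the growth rate in each window sweeps the whole range $(0,v_I)$, however weak the barrier is.

#### 4. The phase diagram at weak coupling

It remains to control the low energies. We assume

**(A)** all zeros of $D(\cdot,0)$ in $\Omega$ are real and simple.

The square well satisfies (A) by Result 1. The end of the Appendix shows that (A) also holds whenever $\|U\|_\infty+\|U'\|_1$ is small enough.

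The part of $\Omega\cap\Pi$ not covered by the cells $j\ge j_0$ has compact closure, and $D(\cdot,\Lambda)\to D(\cdot,0)$ uniformly on compact sets as $\Lambda\to0$. Surround the finitely many zeros of $D(\cdot,0)$ in this part by small discs centered on the real axis. For small $\Lambda$, each disc contains exactly one zero of $D(\cdot,\Lambda)$, which is real by symmetry. The rest of this part contains none. Hence there is a $\Lambda_0>0$ such that, below $\Lambda_0$, the broken phase is exactly

$$B=\bigcup_{j\ge j_0}(\Lambda_j,\Lambda_j^s).$$

A window that meets $(0,\Lambda)$ has $\kappa_j\ge(1+o(1))|h|/\Lambda$, and the $\kappa_j$ are spaced by $\pi/b$. Summing (16) gives

$$
|B\cap(0,\Lambda)|\le(1+o(1))\,\frac b\pi\int_{|h|/\Lambda}^\infty\frac{|h|b^2v_I^2}{2\kappa^3}\,d\kappa=(1+o(1))\,\frac{b^3v_I^2}{4\pi|h|}\,\Lambda^2 .\tag{18}
$$

The windows are nonempty and accumulate only at $0$, and by (18) they cover a vanishing fraction of $(0,\Lambda)$. Every interval $(0,\Lambda)$ therefore contains intervals of both phases.

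For the square well we can say more. By (4) and (5), $d\alpha_I/dk\to1$ and $k_{n+1}-k_n\to\pi/(2b)$. Then (11) gives

$$\Lambda_j-\Lambda_{j+1}>\frac{W}{\alpha_I(E_{2j})}-\frac{W}{\alpha_I(E_{2j+1})}\sim\frac{\pi W}{2b\kappa_j^2}.$$

This is much larger than the window length in (16). The windows are thus eventually disjoint, and (18) becomes an asymptotic equality.

**Result 4.** *Under (A), the broken phase below $\Lambda_0$ is $B$, and $\mathcal{PT}$ symmetry is broken and restored infinitely many times as $\Lambda\to0$. For the square well, with any $v_0$, $v_I>0$, $b>0$ and all large $j$, the complete list of bound states is:*

| *Coupling* | *Real eigenvalues* | *Non-real eigenvalues* |
|---|---|---|
| $\Lambda_{j+1}^s\le\Lambda\le\Lambda_j$ | $2j$, with multiplicity | none |
| $\Lambda_j<\Lambda<\Lambda_j^s$ | $2j-2$ | one conjugate pair |

*As $\Lambda\to0$, the square well has $2bW/(\pi\Lambda)+O(1)$ bound states, and the broken phase fills a fraction $\sim b^3v_I^2\Lambda/(4\pi W)$ of $(0,\Lambda)$.*

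### B. Scattering states

We return to the square well and take $E=k^2>0$. Let $f_\pm$ be the solutions equal to $e^{\pm\alpha(x+b)}$ for $x\le-b$, and put $g_\pm(x)=f_\pm(-x)^*$. The two scattering processes are

$$f_++\mathbf r_+f_-=\mathbf t\,g_+,\qquad g_-+\mathbf r_-g_+=\mathbf t'f_- .$$

Referring the exponentials to the origin, as in [7], changes neither $T=|\mathbf t|^2$ nor $|\mathbf r_+\mathbf r_-|$.

The Wronskians $D_\pm=[f_\pm,g_\pm]$ are real. With $D_\times=[f_-,g_+]=[f_+,g_-]^*$, we find

$$T=|\mathbf t'|^2=\frac{4\rho}{|D_\times|^2},\qquad \mathbf r_\pm=-\frac{D_\pm}{D_\times}.$$

Any four solutions satisfy $[f_+,g_+][f_-,g_-]-[f_+,g_-][f_-,g_+]=[f_+,f_-][g_+,g_-]$. Here this reads $|D_\times|^2=4\rho+D_+D_-$.

Changing $\alpha$ to $-\alpha$ changes $p$ to $-p$. Let $Q_\pm$ and $M_\pm$ be the expressions for $Q$ and $M$ with $S$ replaced by $S_\pm=2kb\pm2p$. Then $D_\pm=Q_\pm(\Lambda-M_\pm)/(2E)$, and

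$$
\frac1T=1+\frac{Q_+Q_-}{16E^2\rho}\,(\Lambda-M_+)(\Lambda-M_-),\qquad|\mathbf r_+\mathbf r_-|=|1-T| .\tag{19}
$$

The second equality is the generalized unitary relation [13,7], and the first determines its sign. The identity behind (7) holds for any angle $S$, so $|M_\pm|\le W/\alpha_I$.

**Result 5.** *Transmission is anomalous, $T>1$, exactly when $\Lambda$ lies strictly between $M_+(E)$ and $M_-(E)$. For $\Lambda>0$ and every positive $E>E_*(\Lambda)$, we have $T<1$ and $T+|\mathbf r_+\mathbf r_-|=1$.*

At $\Lambda=0$ the condition for $T>1$ is $\sin^22kb<\sin^22p$, which is met at arbitrarily high energies. A barrier of any strength thus cuts off anomalous transmission, with the same bound $E_*$ that limits the real levels.

## III. Transport properties

Let $\psi$ be a normalized bound state of the square well with $\operatorname{Im}E=\gamma$. Let $N_L$, $N_0$ and $N_R$ be its probabilities in the source, the well and the sink.

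The current $J=2\operatorname{Im}(\psi^*\psi')$ is continuous at the barrier and satisfies $J'=2(\operatorname{Im}V-\gamma)|\psi|^2$. Integrating over the three regions gives

$$
J(-b)=2(v_I-\gamma)N_L,\qquad J(b)=2(v_I+\gamma)N_R,\qquad J(-b)-J(b)=2\gamma N_0 .\tag{20}
$$

Hence $N_L-N_R=\gamma/v_I$ exactly. In particular $|\gamma|<v_I$, and both currents are positive. The ratio $\eta=J(b)/J(-b)$ equals one if and only if $E$ is real. This contains the efficiency of the symmetric phase found in [7], together with its converse.

Now take the $j$th complex pair. By the Appendix, $\psi'/\psi=ik+O(1/k)$ on both halves of the well, and $\operatorname{Im}k=O(1/j)$. So $|\psi|$ is constant across the well up to a factor $1+O(1/j)$. To the same accuracy,

$$N_0=2b|\psi(-b)|^2,\qquad J(-b)=2\kappa_j|\psi(-b)|^2 .$$

Substituting in (20), we obtain $N_0=O(1/j)$ and, uniformly in the window,

$$
1-\eta=\frac{2b\gamma}{\kappa_j}\big(1+O(1/j)\big),\qquad N_{L,R}=\frac12\Big(1\pm\frac{\gamma}{v_I}\Big)+O(1/j).\tag{21}
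$$

Transport across the well is therefore almost efficient throughout a high window. The density of the growing state accumulates in the source.

As $\Lambda\uparrow\Lambda_j^s$, we have $N_L\ge\gamma/v_I\to1$, and the decay length $1/\operatorname{Re}\alpha$ diverges. The state spreads over the source and ceases to be bound, while its partner does the same in the sink. This loss of the pair is what restores the symmetry.

## IV. Summary and conclusions

We have classified the real spectrum of the $\mathcal{PT}$-symmetric square well with a delta barrier for all parameters. The levels merge in pairs, once each, at second-order exceptional points whose couplings decrease strictly with the level. The asymptotic envelope of [7] is replaced by the sharp bound (8), which also limits anomalous transmission.

A barrier of any positive strength leaves only finitely many of the infinitely many bound states of the bare well. There is no single threshold for symmetry breaking. Broken windows accumulate at $\Lambda=0$, each running from an exceptional point to a spectral singularity, and unbroken intervals lie between them. The positions, widths and growth rates of the windows follow (16) and (17) for any absolutely continuous bottom with sharp edges.

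The description of the non-real spectrum is asymptotic. We have not given explicit values of $j_0$ and $\Lambda_0$, nor followed the finitely many pairs with $j<j_0$ beyond their exceptional points. Attractive couplings and wells with continuous edges are also left open.

## Appendix: High-energy estimate

Let $k\in\Sigma$ and let $\alpha$ be given by (13). On $[-b,0]$ we seek $\psi_L'/\psi_L=ik+y$. This requires

$$y'+2iky+y^2=U,\qquad y(-b)=\alpha-ik=\frac{w}{2ik}+O(k^{-3}).$$

Equivalently,

$$y(x)=y_0(x)-\int_{-b}^xe^{-2ik(x-t)}y(t)^2\,dt,$$

where $y_0$ solves the linear problem. An integration by parts gives

$$y_0(x)=\frac1{2ik}\Big[U(x)+h\,e^{-2ik(x+b)}-\int_{-b}^xe^{-2ik(x-t)}U'(t)\,dt\Big]+O(k^{-3}).$$

All the exponentials are bounded by $e^{2b}$, so $\|y_0\|_\infty\le C/|k|$. For $K$ large, the right side of the integral equation is a contraction of the ball $\|y\|_\infty\le2C/|k|$. Its fixed point is analytic in $k$ and satisfies $y=y_0+O(k^{-2})$.

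The function $\exp\int_{-b}^x(ik+y)\,dt$ solves the Schrödinger equation with the same data at $-b$ as $\psi_L$, so it equals $\psi_L$. Thus $\psi_L$ has no zeros on $[-b,0]$, and $\psi_L'/\psi_L=ik+O(1/k)$ there.

The functions $e^{-2t\operatorname{Im}k}U'(t)$ with $|\operatorname{Im}k|\le1$ form a compact subset of $L^1$. The Riemann–Lebesgue lemma therefore applies uniformly, and

$$\frac{\psi_L'(0^-)}{\psi_L(0)}=ik+\frac{U(0)+he^{-2ikb}+o(1)}{2ik}.$$

By symmetry $\psi_R(x;k)=\psi_L(-x;k^*)^*$, and $U(0)$ is real. So $\psi_R$ has no zeros on $[0,b]$, its logarithmic derivative there is $ik+O(1/k)$, and

$$\frac{\psi_R'(0^+)}{\psi_R(0)}=ik+\frac{U(0)+h^*e^{2ikb}+o(1)}{2ik}.$$

Subtracting the two expressions proves (14).

If $\operatorname{Im}E>v_I$, or $E$ is on the outer edge of the upper ray, the physical root $\alpha$ is the negative of (13), while $\tilde\alpha$ is unchanged. The same contraction with $-k$ in place of $k$ gives $\psi_L(0)\neq0$ and $\psi_L'(0^-)/\psi_L(0)=-ik+O(1/k)$. Then $M=2ik+O(1/k)$ is not real, so $D\neq0$ for real $\Lambda$. The lower half-plane follows by conjugation.

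Finally, the remainder in (14) is at most $C'(\|U'\|_1+1/|k|)$. The constants $C'$ and $K$ can be chosen uniformly for $\|U\|_\infty+\|U'\|_1\le1$. Let this norm be small, so that $|h|\ge W/2$. Above an energy independent of $U$, Rouché's theorem places exactly one zero of $M$ near each zero of the sine in (14), and none elsewhere. These zeros are real by symmetry. Below that energy $D$ depends continuously on $U$, so Result 1 and the disc argument of Sec. II A 4 apply. Hence (A) holds for all sufficiently small $U$.
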